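\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\title{CP4 revisited: taming meson oscillations with exact Yukawa solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-Higgs-doublet model with a $CP$ symmetry of order 4 (CP4) always has tree-level flavor-changing neutral couplings (FCNCs). Successive numerical scans have left only one of its seven Yukawa scenarios, $(A,B_2)$, in agreement with meson oscillations. We treat the problem analytically and show that this conclusion is too strong. With the quark masses and the CKM matrix reproduced exactly, FCNCs can be removed from the down sector in precisely four scenarios. Each of the four contains points where all tree-level $K$, $B_d$, $B_s$ and $D$ mixing amplitudes vanish. The scenario $(B_1,B_1)$, recently reported to be ruled out, needs no cancellation among scalars: for any scalar potential, the first three amplitudes can be made zero while the $uc$ couplings are of order $|V_{ub}V_{cb}|m_c/v$. Its top-quark FCNCs are suppressed by $|V_{cb}|$, unlike those of the corresponding $(A,B_2)$ solutions. A second $(B_1,B_1)$ solution removes the top--charged-Higgs loops from $b\to s\gamma$ and $B_{d,s}$ mixing and leaves percent-level tree effects for 300 GeV scalars.
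\end{abstract}

\section{Introduction}

The Higgs boson found at the LHC has so far behaved as the Standard Model (SM) predicts, yet the SM explains neither the pattern of quark masses nor the origin of $CP$ violation. Models with several Higgs doublets offer a simple setting for these questions. They also bring many new couplings and, in general, flavor-changing neutral couplings (FCNCs). Global symmetries are the usual way to control both.

An especially economical choice is a single $CP$ symmetry of order 4 acting on three doublets, the CP4 3HDM of Ivanov and Silva~\cite{IS}. Ferreira, Ivanov, Jim\'enez, Pasechnik and Ser\^odio~\cite{miracle} extended it to quarks and found four admissible textures, $A$, $B_1$, $B_2$ and $B_3$. Apart from $(A,A)$, which gives a real CKM matrix, these combine into seven (down, up) scenarios:
\be
(A,B_2),\ (B_2,A),\ (B_2,B_2),\ (B_1,B_1),\ (B_1,B_3),\ (B_3,B_1),\ (B_3,B_3).
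\label{seven}
\ee
In four of them, the scan of Ref.~\cite{miracle} produced points matching the kaon observables within 50\% and the $B_{d,s}$ mass differences within 20\%. $D$-meson mixing was not considered.

Later work shortened this list. Ivanov and Obodenko~\cite{IO} excluded nearly all those points using top decays. Zhao, Ivanov, Pasechnik and Zhang~\cite{ZIPZ} expressed the FCNC matrices through quark masses and rotations and included $D$ mixing. Barring cancellations among scalars, they retained only $(A,B_2)$ and $(B_1,B_1)$. Zhao and Ivanov~\cite{ZI} then summed the exchanges of all physical scalars, using the parametrization of Ref.~\cite{LIG}. They found no acceptable $(B_1,B_1)$ point and concluded that meson oscillations rule this scenario out. At present, $(A,B_2)$ is regarded as the only viable quark sector of the model~\cite{ZI,LI}.

These exclusions rest on scans, which can miss narrow regions of parameter space. In this paper we construct solutions instead. Our goals are:
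\begin{itemize}
\item To prove that the down sector can be free of FCNCs in $(A,B_2)$, $(B_1,B_1)$, $(B_1,B_3)$ and $(B_2,B_2)$, and in no other scenario of the list~\eqref{seven}.
\item To show that $(B_1,B_1)$ passes the tree-level tests in all four meson systems without help from the scalar spectrum, and with all FCNCs suppressed by CKM elements.
\item To show that $(B_1,B_1)$ can also avoid the dominant charged-Higgs contribution to $b\to s\gamma$, an issue left open in Ref.~\cite{miracle}.
\item To find, in each of the four scenarios, points at which every tree-level meson mixing amplitude is exactly zero.
\end{itemize}
Section~\ref{sec:scalar} fixes the conventions and presents an exactly solvable potential. Section~\ref{sec:yukawa} writes the Yukawa sector in the mass basis and determines when the down-quark FCNCs can vanish. The solutions are built in Section~\ref{sec:solutions} and discussed in Section~\ref{sec:discussion}. Two Appendices contain an auxiliary construction and the numerical inputs. All the numbers quoted follow by evaluating the displayed formulas.

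\section{The scalar sector}
\label{sec:scalar}

\subsection{Vacuum and Higgs basis}

CP4 acts on the doublets as
\be
\phi_1\to\phi_1^*,\qquad \phi_2\to i\phi_3^*,\qquad \phi_3\to -i\phi_2^*.
\label{CP4}
\ee
This form is unchanged by $SU(2)$ basis changes of the pair $(\phi_2,\phi_3)$. Any neutral vacuum can therefore be written as
\be
\sqrt2\,\langle\phi_a^0\rangle=v\,(c_\beta,s_\beta,0),\qquad v=246\GeV.
\label{vev}
\ee
Nonzero and nondegenerate quark masses require $0<\beta<\pi/2$. We use the Higgs basis of Ref.~\cite{ZIPZ}, which now reads
\be
\Phi_1=c_\beta\phi_1+s_\beta\phi_2,\qquad \Phi_2=-s_\beta\phi_1+c_\beta\phi_2,\qquad \Phi_3=\phi_3.
\ee
For an arbitrary potential, let $h_k$ be the five neutral mass eigenstates and $m_k$ their masses. The real fields are rotated by an orthogonal matrix, so
\be
\Phi_a^0=\frac1{\sqrt2}\sum_kU_{ak}h_k,\qquad \sum_kU_{ak}U_{bk}^*=2\delta_{ab},\qquad a,b=2,3.
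\label{U}
\ee

\subsection{A potential with paired neutral scalars}
\label{sec:paired}

Some of our results hold for any potential. For the others we need potentials in which the four extra neutral scalars form two complex fields. Introduce the symmetric $2\times2$ matrices in weak isospin space
\be
\cO_2=\frac{\cot\beta\,(\phi_2\phi_2^T-\phi_3\phi_3^T)-\tan\beta\,\phi_1\phi_1^T}{\sqrt2\,v},\qquad
\cO_3=\frac{\phi_2\phi_3^T+\phi_3\phi_2^T}{\sqrt2\,v s_\beta},
\ee
and the non-negative quantities $z_{ab}=(\phi_a^\dagger\phi_a)(\phi_b^\dagger\phi_b)-|\phi_a^\dagger\phi_b|^2$. Under \eqref{CP4} we have $\cO_a\to\cO_a^*$. Hence, for any real positive definite $2\times2$ matrix $\cM$ and any $\lambda\ge0$, the potential
\be
\mathcal V=\frac{m_h^2}{2v^2}\Big(\sum_a\phi_a^\dagger\phi_a-\frac{v^2}2\Big)^2
+\sum_{a,b=2,3}\cM_{ab}\,\mathrm{Tr}\,(\cO_a^\dagger\cO_b)+\lambda\,(z_{12}+z_{13}+z_{23})
\label{pot}
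\ee
is CP4-invariant and non-negative.

Its zeros are easy to list. The condition $\cO_3=0$ forces $\phi_3=0$ or $\phi_2=0$. Then $\cO_2=0$ gives $\phi_2=\pm\tan\beta\,\phi_1$ or $\phi_3=\pm i\tan\beta\,\phi_1$, respectively. The global minima are thus the vacuum \eqref{vev} and its three CP4 images.

To first order in the fluctuations around \eqref{vev},
\be
\cO_a=\begin{pmatrix}0&\Phi_a^+/2\\ \Phi_a^+/2&\Phi_a^0\end{pmatrix}.
\ee
The mass terms are therefore
\be
\tfrac12m_h^2h^2+\Phi_a^{0*}\cM_{ab}\Phi_b^0+\tfrac12\Phi_a^-(\cM_{ab}+\lambda v^2\delta_{ab})\Phi_b^+ ,
\label{masses}
\ee
where $h$ lies entirely in $\Phi_1$. Scalar alignment is exact, and there are no terms $\Phi_a^0\Phi_b^0$.

The coefficients of \eqref{pot} are real, so this potential, taken alone, has accidental symmetries~\cite{LIG}. Nothing below relies on them. The quartic part is strictly positive and all physical scalars are massive. Under any small CP4-invariant deformation, the four minima therefore remain global and all amplitudes change continuously. Every point found with \eqref{pot} is thus surrounded by an open region of generic CP4 potentials with nearly the same predictions.

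\section{CP4-invariant Yukawa sector}
\label{sec:yukawa}

\subsection{Yukawa matrices in the mass basis}

The quark Yukawa interactions are $-\mathcal L_Y=\bar q_L\Gamma_a d_R\,\phi_a+\bar q_L\Delta_a u_R\,\tilde\phi_a+h.c.$ CP4 acts on each type of quark field with a unitary matrix $Y$. In the four textures of Ref.~\cite{miracle}, $YY^*$ is either $1$ or $\diag(-1,-1,1)$. In terms of the antilinear map $\tau(M)=Y_L^TM^*Y_d^*$, the invariance conditions of that paper read
\be
\tau(\Gamma_1)=\Gamma_1,\qquad \tau(\Gamma_2)=i\Gamma_3,\qquad \tau(\Gamma_3)=-i\Gamma_2.
\label{inv}
\ee
The conditions on $\Delta_a$ follow from $Y_d\to Y_u$ and $i\to-i$.

Let the mass matrix of either sector be $V_LDV_R^\dagger$, with $D$ diagonal and positive. In the mass basis,
\be
\tau(M)=LM^*R,\qquad L=V_L^\dagger Y_L^TV_L^*,\qquad R=V_R^TY_{d,u}^*V_R .
\ee
The two sectors are linked only through the CKM matrix $V$:
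\be
L_u=VL_dV^T.
\label{link}
\ee
Let $P$ be the part of $D$ generated by $\phi_2$. By \eqref{inv}, $P$ is odd under $\tau^2$ and $D-P$ is fixed by $\tau$:
\be
P=\tfrac12\big[D-\tau^2(D)\big],\qquad \tau(D-P)=D-P.
\label{cond}
\ee
The doublets $\Phi_{2,3}$ couple with the matrices $\sqrt2N_{2,3}/v$, where
\be
N_2=-\tan\beta\,D+\frac{P}{s_\beta c_\beta},\qquad N_3=\mp\frac{i\,T}{s_\beta},\qquad T\equiv\tau(P).
\label{N}
\ee
The upper sign refers to down quarks.

This description can be reversed. Two unitary matrices $Y$, $Y'$ are related by $Y'=WYW^T$, with $W$ unitary, whenever $YY^*$ and $Y'Y'^*$ have the same spectrum~\cite{EGN}. Any $L$ and $R$ of the allowed types therefore arise from suitable quark rotations. If they obey \eqref{cond}, then $\Gamma_1=\sqrt2(D-P)/(vc_\beta)$, $\Gamma_2=\sqrt2P/(vs_\beta)$ and $\Gamma_3=-i\tau(\Gamma_2)$ obey \eqref{inv}, and likewise for $\Delta_a$. Thus, \emph{every solution of \eqref{link} and \eqref{cond} is a CP4-invariant model with exactly the prescribed quark masses and CKM matrix.} This is the inversion procedure of Refs.~\cite{miracle,ZIPZ}, written without rotation angles.

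It remains to parametrize $L$ and $R$. If $LL^*=1$, then $L$ is symmetric. Otherwise, the map $y\mapsto Ly^*$ preserves the two eigenspaces of its square $LL^*$. The first is spanned by a unit vector $n$, whose phase we fix by $Ln^*=n$. On the second, $L$ is an antisymmetric $2\times2$ unitary matrix, unique up to a phase. The same reasoning applies to $R$. Defining $E(a)\,y=a\times y$, we obtain the non-symmetric options
\be
L=nn^T+e^{i\alpha}E(n^*),\qquad R=r^*r^\dagger+e^{i\gamma}E(r),\qquad |n|=|r|=1.
\label{LR}
\ee
They satisfy $LL^*=2nn^\dagger-1$ and $R^*R=2rr^\dagger-1$. Because $VE(a)V^T=\det V\,E(V^*a)$, Eq.~\eqref{link} becomes
\be
n^{(u)}=Vn^{(d)},\qquad \alpha_u=\alpha_d+\arg\det V.
\ee
Substituting \eqref{LR} into \eqref{cond} gives the four cases.
\begin{itemize}
\item {\bf Case $A$.} Both matrices are symmetric, $P=T=0$, and $LDR=D$. Then $L$ commutes with $D^2$ and is diagonal. Any diagonal $L$ is allowed, with $R=L^*$.
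\item {\bf Case $B_1$.} Only $R$ is symmetric, and
\be
RDn=Dn^*,\qquad P=(1-nn^\dagger)D,\qquad T=e^{i\alpha}E(n^*)DR.
\label{B1}
\ee
\item {\bf Case $B_2$.} Only $L$ is symmetric, and
\be
LDr^*=Dr,\qquad P=D(1-rr^\dagger),\qquad T=e^{i\gamma}LDE(r).
\label{B2}
\ee
\item {\bf Case $B_3$.} Neither matrix is symmetric. The number $m=n^\dagger Dr$ must be real, and $Q=(1-nn^\dagger)D(1-rr^\dagger)$ must obey
\be
e^{i(\alpha+\gamma)}E(n^*)\,Q^*E(r)=Q.
\label{Q}
\ee
This makes $Q$ proportional to an isometry from $r^\perp$ to $n^\perp$. The couplings are
\be
P=nn^\dagger D+Drr^\dagger-2m\,nr^\dagger,\qquad
T=e^{i\alpha}(n\times Dr)^*r^\dagger-e^{i\gamma}n\,(r\times Dn)^T.
\label{B3}
\ee
\end{itemize}
In case $B_1$, the matrix $N_2$ has the form known from the Branco--Grimus--Lavoura models and their generalization~\cite{BGL,gBGL}. The difficulty specific to CP4 lies in $N_3$.

\subsection{Meson oscillation amplitudes}

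For a meson with flavors $i,j$, collect the couplings in the vector $f_{ij}=\big((N_2)_{ij},(N_3)_{ij}\big)$. Define $g^k_{ij}=\sum_aU_{ak}(N_a)_{ij}$, with $U\to U^*$ for up quarks. Tree-level scalar exchange gives
\be
\mathcal H=C_{RR}(\bar q_{iL}q_{jR})^2+C_{LL}(\bar q_{iR}q_{jL})^2+C_{LR}(\bar q_{iL}q_{jR})(\bar q_{iR}q_{jL})+h.c.,
\ee
\be
C_{RR}=-\sum_k\frac{(g^k_{ij})^2}{2v^2m_k^2},\qquad
C_{LL}=-\sum_k\frac{(g^{k*}_{ji})^2}{2v^2m_k^2},\qquad
C_{LR}=-\sum_k\frac{g^k_{ij}g^{k*}_{ji}}{v^2m_k^2}.
\label{C}
\ee
The four systems $ij=ds,db,sb,uc$ involve twelve such coefficients. Let $m_0$ be the smallest mass among the neutral scalars that overlap with $\Phi_{2,3}$. Equation~\eqref{U} gives $\sum_k|g_{ij}^k|^2=2|f_{ij}|^2$, and so, for any potential,
\be
|C_{RR}|\le\frac{|f_{ij}|^2}{v^2m_0^2},\qquad |C_{LL}|\le\frac{|f_{ji}|^2}{v^2m_0^2},\qquad |C_{LR}|\le\frac{2|f_{ij}||f_{ji}|}{v^2m_0^2}.
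\label{Cbound}
\ee
For the paired spectrum \eqref{masses}, the familiar scalar--pseudoscalar cancellation (see e.g.\ Ref.~\cite{Buras}) leaves
\be
C_{RR}=C_{LL}=0,\qquad C_{LR}=-\frac2{v^2}\,f_{ij}^T\,\cM^{-1}f_{ji}^*.
\label{Cpaired}
\ee

To estimate the effect on a meson $X$, we use the vacuum insertion matrix elements~\cite{GGMS}:
\be
2|M_{12}|=m_XF_X^2\,\Big|\Big(\frac1{12}+\frac{\rho_X}2\Big)C_{LR}-\frac{5\rho_X}{12}(C_{RR}+C_{LL})\Big|,\qquad
\rho_X=\frac{m_X^2}{(m_i+m_j)^2}.
\label{VIA}
\ee
This approximation enters only the comparisons with measured mass differences. The statements about couplings and Wilson coefficients do not depend on it.

\subsection{Removing FCNCs from the down sector}
\label{sec:down}

By \eqref{N}, a sector has no FCNCs exactly when $P$ and $T$ are both diagonal. Let $e_i$ be the flavor unit vectors, and let
\be
\Pi(\theta)=\begin{pmatrix}0&1&0\\1&0&0\\0&0&e^{i\theta}\end{pmatrix}.
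\ee
Case $A$ has no FCNCs. The other cases behave as follows.
\begin{itemize}
\item {\bf Case $B_1$.} $P$ is diagonal if and only if $n$ is along some $e_k$. The choice $n=e_b$, $R=\Pi(0)$ satisfies \eqref{B1} for every $\alpha$ and gives
\be
P=\diag(m_d,m_s,0),\qquad T=e^{i\alpha}\diag(-m_s,m_d,0).
\label{downB1}
\ee
In the notation of Ref.~\cite{miracle}, this is the texture $B_1$ with only $g_{11}$, $g_{22}$ and $g_{33}$ nonzero. A similar interchange of masses occurs in the two-doublet model of Ref.~\cite{MMN}.

\item {\bf Case $B_2$.} $P$ is diagonal if and only if $r$ is along some $e_k$. The choice $L=\Pi(\theta)$, $r=e^{i\theta/2}e_b$ satisfies \eqref{B2} for every $\theta$ and gives \eqref{downB1} again, up to the phase of $T$.

In general, let $i,j$ be the two flavors other than $k$. Since $Te_i\propto L_de_j$, a diagonal $T$ requires $L_de_j\propto e_i$. If the up sector is of type $A$, then $L_u$ is diagonal, and $VL_d=L_uV^*$ implies $|V_{ui}|=|V_{uj}|$. No two elements of the first CKM row are equal in modulus, so $(B_2,A)$ always has down-quark FCNCs. Restrictions of this kind on the mixing matrix go back to Ref.~\cite{EGN2}.

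\item {\bf Case $B_3$.} Write $P=br^\dagger+nc^T$ and $T=\tilde br^\dagger+n\tilde c^T$. By \eqref{B3}, the vectors $n,b,\tilde b$ are mutually orthogonal with $|b|=|\tilde b|$. The same holds for $r^*,c,\tilde c$. Hence, for all complex $x,y$ with $|x|^2+|y|^2=1$, the largest singular value of $xP+yT$ is the constant $\max(|b|,|c|)$.

If $P$ and $T$ were diagonal, this constant would equal $\max_i|xP_{ii}+yT_{ii}|$. A nonzero linear form reaches its largest modulus along a single complex line, and three lines do not cover $\mathbb C^2$. The constant must then be zero, so $P=0$. But then $D=Q+m\,nr^\dagger$ has two equal singular values, which is excluded.
\end{itemize}
Consequently, \emph{a down sector without FCNCs is possible only in $(A,B_2)$, $(B_1,B_1)$, $(B_1,B_3)$ and $(B_2,B_2)$.} The next Section supplies a consistent up sector in each case, so the list is exact. These are the same four scenarios that survived the scan of Ref.~\cite{miracle}.

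\section{Exact solutions}
\label{sec:solutions}

We choose the quark phases so that the third row and the third column of $V$ are real and positive.

\subsection{Scenario $(A,B_2)$}

This scenario was found viable in Refs.~\cite{ZIPZ,ZI}. We solve it here to have a point of comparison. In any up sector of type $B_2$, Eq.~\eqref{B2} gives
\be
\begin{aligned}
P_{uc}&=-m_ur_ur_c^*,&\qquad T_{uc}&=e^{i\gamma}(L_{ut}m_tr_u-L_{uu}m_ur_t),\\
P_{cu}&=-m_cr_cr_u^*,& T_{cu}&=e^{i\gamma}(L_{cc}m_cr_t-L_{ct}m_tr_c).
\end{aligned}
\label{B2uc}
\ee
Here $L=VL_dV^T$ with $L_d$ diagonal, so $|L_{qq}|\ge2\max_j|V_{qj}|^2-1>0$. All four entries in \eqref{B2uc} can then vanish only if $r_ur_c=0$ and $r_t=0$, that is, if $r$ is along $e_q$ with $q=u$ or $c$.

Both options are realized. The choice $(L_d)_{jj}=V_{qj}^*/V_{qj}$ gives $Le_q=e_q$, so $r=e_q$ satisfies \eqref{B2}. Row $q$ and column $q$ of $T$ vanish, and all twelve coefficients are zero for any potential. However, the other light flavor $q'$ then has an unsuppressed coupling to the top quark:
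\be
|T_{tq'}|=m_t|L_{tt}|\ge(2V_{tb}^2-1)\,m_t>0.99\,m_t.
\label{topA}
\ee

\subsection{Scenario $(B_1,B_1)$ with an arbitrary scalar sector}
\label{sec:B1B1}

Take the down sector \eqref{downB1}, so that the nine coefficients for $K$, $B_d$ and $B_s$ vanish. In the up sector $n=(V_{ub},V_{cb},V_{tb})^T$ is real, and \eqref{B1} gives
\be
P_{uc}=-V_{ub}V_{cb}\,m_c,\qquad P_{cu}=-V_{ub}V_{cb}\,m_u,\qquad
T_{uc}=e^{i\alpha}(V_{cb}m_tR_{tc}-V_{tb}m_cR_{cc}).
\label{B1uc}
\ee
For a generic $R$, the last entry is of order $m_c$, which is far too large. But $R$ may be any symmetric unitary matrix that fixes $Dn$. In Appendix~\ref{app:R} we construct a real reflection with this property for which
\be
T_{uc}=0,\qquad T_{cu}=0.98\,e^{i\alpha}\,V_{ub}V_{cb}\,m_c .
\label{Tcu}
\ee
The first equality is exact. From \eqref{N} we obtain
\be
|f_{cu}|<|f_{uc}|=f_0\equiv\frac{V_{ub}V_{cb}\,m_c}{s_\beta c_\beta}=\frac{3.9\times10^{-4}\GeV}{\sin2\beta}.
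\label{f0}
\ee
This is optimal among the $(B_1,B_1)$ models without down-quark FCNCs. Indeed, all of them have $n^{(d)}\propto e_k$ and hence $|P_{uc}|=|V_{uk}V_{ck}|m_c$, which is smallest for $k=b$.

Inserting \eqref{f0} into \eqref{Cbound} and adding the terms of \eqref{VIA} in modulus, we find $2|M_{12}^D|\le0.34\GeV^3\times f_0^2/(v^2m_0^2)$. We arrive at our main result. \emph{For every CP4-invariant potential with vacuum \eqref{vev}, the scenario $(B_1,B_1)$ contains a point with the exact quark masses and CKM matrix at which the tree-level amplitudes obey}
\be
M_{12}^K=M_{12}^{B_d}=M_{12}^{B_s}=0,\qquad
\frac{2|M_{12}^D|}{\Delta m_D^{\rm exp}}\lesssim\frac{0.8\%}{\sin^22\beta}\left(\frac{125\GeV}{m_0}\right)^2.
\label{main}
\ee
Neither scalar alignment nor any relation among scalar masses has been assumed. Reference~\cite{ZI} asks that such ratios be below one, and \eqref{main} meets this requirement by two orders of magnitude at $\tan\beta\sim1$. Meson oscillations at tree level therefore do not exclude $(B_1,B_1)$. The solution needs $n^{(d)}$ close to $e_b$ and a small element $R_{22}$ in both sectors at once, which is presumably why random sampling did not reach it.

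The top-quark FCNCs are small as well. Since $\tau$ preserves the Frobenius norm, no entry of $P$ or $T$ exceeds
\be
\|P\|=\Big[\sum_{q=u,c,t}m_q^2\,(1-V_{qb}^2)\Big]^{1/2}=7.3\GeV=0.042\,m_t.
\label{topB}
\ee
This is more than twenty times smaller than \eqref{topA}.

With the potential \eqref{pot}, even the residual $D$ amplitude can be removed. Choose $\alpha_u=\pi/2$, so that $N_3$ is real. As $T_{uc}=0$, Eq.~\eqref{Cpaired} gives $C_{LR}\propto\cM_{33}(N_2)_{cu}-\cM_{23}(N_3)_{cu}$. All twelve coefficients then vanish at
\be
\frac{\cM_{23}}{\cM_{33}}=\frac{(N_2)_{cu}}{(N_3)_{cu}}\simeq\frac{m_u}{c_\beta\,m_c}.
\ee

\subsection{Scenario $(B_1,B_1)$ without top loops in $B$ physics}
\label{sec:loops}

The extra scalars of the CP4 3HDM cannot be heavier than about 700 GeV~\cite{ZI}, so loops with charged scalars also matter. Their couplings are
\be
-\mathcal L=\frac{\sqrt2}v\sum_{a=2,3}\big(\bar u_LVN_a^dd_R-\bar u_RN_a^{u\dagger}Vd_L\big)\Phi_a^++h.c.
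\ee
Let $k=(V_{td},V_{ts},V_{tb})^T$, and let $n\equiv n^{(d)}$ be real. By \eqref{N} and \eqref{B1}, both couplings of $\Phi_2^+$ to the top quark are set by one vector:
\be
(VN_2^d)_{tj}=w_jm_j,\qquad (N_2^{u\dagger}V)_{tj}=m_tw_j,\qquad w=\cot\beta\,k-\frac{(n\cdot k)\,n}{s_\beta c_\beta}.
\ee
For $n=e_b$ we get $w_sw_b=-V_{ts}V_{tb}$. The leading $b\to s\gamma$ amplitude then equals that of the type-II two-doublet model, where it implies $m_{H^+}\gtrsim580\GeV$~\cite{MS}. We now show that a small tilt of $n$ removes this amplitude.

Write $k=\cos\vartheta\,e_b+\sin\vartheta\,\hat e$, where $\hat e\perp e_b$ is a unit vector and $\vartheta=0.042$. Take $n$ in the same plane:
\be
n=\cos\chi\,e_b+\sin\chi\,\hat e,\qquad
n^{(u)}=\frac{\sin(\vartheta-\chi)\,Ve_b+\sin\chi\,e_t}{\sin\vartheta},\qquad 0<\chi<\vartheta .
\ee
Both vectors are real and positive, and we use the reflection of Appendix~\ref{app:R} in both sectors. The component of $w$ along $\hat e$ is $[\cos2\beta\sin\vartheta-\sin(2\chi-\vartheta)]/\sin2\beta$. It vanishes for
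\be
\sin(2\chi-\vartheta)=\cos2\beta\,\sin\vartheta,\qquad\text{that is,}\qquad \chi\simeq c_\beta^2\,\vartheta.
\label{chi}
\ee
At this point $\Phi_2^+$ couples the top quark to $b$ only.

The field $\Phi_3^+$ does the opposite. Up to overall phases, \eqref{B1} gives
\be
s_\beta(VN_3^d)_{tj}=(k\times n)\cdot D_dR_de_j,\qquad
s_\beta(N_3^{u\dagger}V)^*_{tj}=\big(n\times V^TD_uR_ue_t\big)_j.
\label{phi3}
\ee
Since $V^Te_t=k$ and $k\times n\perp e_b$, the entries with $j=b$ come only from the elements $R_{13}$ and $R_{23}$. By \eqref{R13}, they are smaller than $1.5\sin\chi\sin(\vartheta-\chi)\,m_2^2/m_3$, where $m_{2,3}$ are the two heavier masses of the respective sector. This is below $10^{-6}m_b$ for the first entry and $10^{-7}m_t$ for the second.

Now let $\cM_{23}=0$, so that $\Phi_2^+$ and $\Phi_3^+$ are mass eigenstates. Consider the photon, gluon and $Z$ penguins for $b\to s,d$, and the boxes for $B_{s,d}$ mixing. By charge conservation, each charged-scalar line in these diagrams joins a vertex with $b$ to a vertex with $s$ or $d$. If the internal quarks are tops, one of the two vertices is absent. Thus, \emph{at the point \eqref{chi}, these top--charged-Higgs loops vanish for any $\beta$ and any charged Higgs masses}, up to the negligible entries just bounded. The remaining charged-scalar diagrams contain $u$ or $c$ quarks, whose couplings are at most of order $m_c/v$ for $\tan\beta\sim1$.

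The price is a small tree-level effect in the down sector. For diagonal $\cM$, Eq.~\eqref{Cpaired} becomes
\be
C_{LR}=-\frac2{v^2s_\beta^2}\left[\frac{n_i^2n_j^2\,m_im_j}{c_\beta^2\,\cM_{22}}+\frac{T_{ij}T_{ji}^*}{\cM_{33}}\right],
\ee
and \eqref{Tapprox} gives
\be
T_{12}T_{21}^*=0,\qquad T_{13}T_{31}^*\simeq n_1n_2m_2m_3,\qquad T_{23}T_{32}^*\simeq n_1n_2m_1m_3.
\ee

As a benchmark, take the potential \eqref{pot} with
\be
\tan\beta=1,\qquad \cM_{22}=\cM_{33}=\lambda v^2=(300\GeV)^2,\qquad \cM_{23}=0.
\label{bench}
\ee
All extra scalars have mass 300 GeV, so they preserve custodial symmetry in the spectrum and cannot appear in two-body top decays. The 125 GeV boson has SM tree-level couplings to fermions and gauge bosons. The largest quartic coefficient, that of $(\phi_2^\dagger\phi_2)(\phi_3^\dagger\phi_3)$, is 4.7, within the limit of 5 used in Refs.~\cite{miracle,ZI}. Equation~\eqref{chi} gives $\chi=\vartheta/2$, and the resulting amplitudes are listed in Table~\ref{tab:bench}.

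\begin{table}[h]
\centering
\begin{tabular}{|l|cccc|}
\hline
 & $K$ & $B_d$ & $B_s$ & $D$\\ \hline
$|C_{LR}|$ in GeV$^{-2}$ & $5.5\times10^{-21}$ & $2.7\times10^{-14}$ & $2.5\times10^{-13}$ & $5.9\times10^{-21}$\\
$2|M_{12}|/\Delta m^{\rm exp}$ & $2\times10^{-7}$ & $1.3\%$ & $0.5\%$ & $9\times10^{-8}$\\ \hline
\end{tabular}
\caption{Tree-level amplitudes at the benchmark \eqref{bench}. The tree-level shift of $\epsilon_K$ is below $10^{-7}$.}
\label{tab:bench}
\end{table}

The pairing of scalars need not be precise here. The most sensitive quantity is the $B_d$ amplitude. By \eqref{C}, splitting the squared masses inside $\Phi_3^0$ by 10\% changes it by about 5\% of the measured value.

One top loop survives, in kaon mixing. By \eqref{phi3}, the product of the $\bar t_Rd_L$ and $\bar t_Rs_L$ couplings of $\Phi_3^+$, one of them conjugated, is $\xi\,m_t^2V_{td}V_{ts}$ with $\xi\simeq-s_\beta^2$. The top--top box therefore keeps its SM phase and is given by the two-doublet formula \eqref{box}. At the benchmark it is reduced by 16\%. This is well inside the margin adopted in Ref.~\cite{miracle}, but large enough to be tested by a precise fit of $\epsilon_K$.

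\subsection{Scenarios $(B_1,B_3)$ and $(B_2,B_2)$}

These scenarios were discarded in Ref.~\cite{ZIPZ} on the stated assumption that scalar exchanges do not cancel. We show that the CP4 potential \eqref{pot} allows a complete cancellation. The down sectors are those of Section~\ref{sec:down}, so only $C_{LR}$ for the $D$ meson has to be dealt with.

\paragraph{Scenario $(B_1,B_3)$.}
Again $n=(V_{ub},V_{cb},V_{tb})^T$, and $\alpha$ is free. The matrix $D(1-nn^T)D$ has eigenvalues $0<\sigma^2<\sigma'^2$, where the nonzero ones solve $\sum_in_i^2/(m_i^2-\sigma^2)=0$. The real quadratic form
\be
W=D(1-nn^T)D-\sigma^2
\ee
has signature $(-,0,+)$ and thus factorizes as $y^TWy=(r\cdot y)(r'\cdot y)$. We use the unit vector $r$ of one factor in \eqref{LR}.

For $y\perp r$ we then have $|Qy|=\sigma|y|$. An isometry between two planes commutes or anticommutes with rotations by $90^\circ$, so $E(n)Q=\eta\,QE(r)$ with $\eta=\pm1$. Condition \eqref{Q} holds for $e^{i(\alpha+\gamma)}=-\eta$, and $m$ is real. Choosing $e^{2i\alpha}=\eta$, we get
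\be
T=e^{i\alpha}\big[(n\times Dr)\,r^T+n\,(r\times Dn)^T\big].
\ee
The vector $r$ is found from two equations. The first says that the form vanishes on $(r_t,0,-r_u)$, and the second that $r$ is orthogonal to the kernel of $W$:
\be
W_{uu}r_t^2-2W_{ut}r_ur_t+W_{tt}r_u^2=0,\qquad \sum_i\frac{r_in_im_i}{m_i^2-\sigma^2}=0.
\ee
With the inputs of Appendix~\ref{app:inputs}, $\sigma=0.109\GeV$ and $r=(0.0148,-0.173,0.985)$. This gives
\be
P_{uc}=0.21\GeV,\quad P_{cu}=-0.21\GeV,\quad e^{-i\alpha}T_{uc}=-1.28\GeV,\quad e^{-i\alpha}T_{cu}=-1.26\GeV.
\ee
The products $P_{uc}P_{cu}$ and $T_{uc}T_{cu}^*$ are exactly real and have opposite signs. Hence all twelve coefficients vanish for
\be
\cM_{23}=0,\qquad \frac{\cM_{33}}{\cM_{22}}=-c_\beta^2\,\frac{T_{uc}T_{cu}^*}{P_{uc}P_{cu}}\simeq35\,c_\beta^2.
\ee
For $\tan\beta=3$, for example, the two neutral masses are in the ratio 1.9.

\paragraph{Scenario $(B_2,B_2)$.}
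In the up sector $L=V\Pi(\theta)V^T$, so that
\be
L_{qt}=V_{qd}V_{ts}+V_{qs}V_{td}+e^{i\theta}V_{qb}V_{tb}.
\ee
Choose $\theta$ so that the last term of $L_{ct}$ is in phase with the sum of the other two. Then $|L_{ct}|>0.04$, while the triangle inequality gives $|L_{ut}|>0.03$.

Condition \eqref{B2} reads $Lx^*=x$ for $x=Dr$. Since $L$ is symmetric and unitary, its solutions form a real three-dimensional space. By \eqref{B2uc}, $T_{cu}=0$ is equivalent to
\be
L_{cc}\,m_c^2\,x_t=L_{ct}\,m_t^2\,x_c.
\ee
These are two real linear conditions, so a nonzero solution exists. It has $|x_c|\le1.4\times10^{-3}|x_t|$. The $c$ component of $Lx^*=x$ then yields
\be
|x_u|\ge|L_{ct}||x_t|-2|x_c|\ge0.037\,|x_t|.
\ee
It follows that $r_u\ne0$, $|r_c|<10^{-4}|r_u|$ and $|r_t|<10^{-3}|r_u|$. From \eqref{B2uc}, $|T_{uc}|>5\GeV\times|r_u|$ and $|P_{uc}/T_{uc}|<10^{-7}$.

With $T_{cu}=0$, Eq.~\eqref{Cpaired} gives $C_{LR}\propto\cM_{33}(N_2)_{uc}-\cM_{23}(N_3)_{uc}$. We use the free phase $\gamma$ to make $(N_2)_{uc}/(N_3)_{uc}$ real, and we set $\cM_{23}/\cM_{33}$ equal to this tiny ratio. All twelve coefficients then vanish, while the two scalar masses remain free.

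In these two solutions, $|T_{uc}|$ is of order 1 GeV or more. According to \eqref{C} and \eqref{VIA}, the cancellations must hold to roughly one part in $10^3$ and $10^5$, respectively. They show that tree-level oscillations cannot strictly exclude the two scenarios, but they are strongly fine-tuned.

\section{Discussion and conclusions}
\label{sec:discussion}

We have determined which Yukawa scenarios of the CP4 3HDM admit a down sector without FCNCs, and we have shown that each of them contains points with no tree-level meson mixing at all. Table~\ref{tab:summary} compares these solutions with the earlier scans.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|c|l|}
\hline
Scenario & Earlier status & Largest $uc$ entry of $P$, $T$ & Scalar sector needed\\ \hline
$(A,B_2)$ & viable \cite{ZIPZ,ZI} & $0$ & any\\
$(B_1,B_1)$ & ruled out \cite{ZI} & $1.5\times10^{-4}\,m_c$ & any, up to \eqref{main}\\
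$(B_1,B_3)$ & discarded \cite{ZIPZ} & $\simeq m_c$ & finely tuned\\
$(B_2,B_2)$ & discarded \cite{ZIPZ} & $\simeq V_{ts}\,m_t$ & finely tuned\\ \hline
\end{tabular}
\caption{The solutions without down-quark FCNCs found in this work.}
\label{tab:summary}
\end{table}

The most useful outcome is the return of $(B_1,B_1)$. It satisfies the tree-level oscillation constraints without cancellations among scalars, and its top-quark FCNCs are CKM-suppressed. Its variant \eqref{chi} also removes the leading charged-Higgs loops from $B$ physics, which matters in a model whose scalars cannot decouple. Future studies of the CP4 3HDM should keep this scenario alongside $(A,B_2)$, and they can use our solutions as starting points.

We have not performed a global fit, and we do not claim agreement with all data. The open issues include:
\begin{itemize}
\item confronting the solutions with direct LHC searches and with $h\to\gamma\gamma$, where the charged scalars do not decouple. These tests may well constrain the illustrative benchmark \eqref{bench};
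\item computing electric dipole moments, since in $(B_1,B_1)$ the doublet $\Phi_3$ couples to $u$ and $d$ quarks with strengths set by $m_c$ and $m_s$;
\item studying radiative corrections. Our solutions are choices of parameters, and CP4 does not protect them;
\item deciding whether $(B_2,A)$, $(B_3,B_1)$ and $(B_3,B_3)$ allow cancellations of their own. We have proved only that they always have down-quark FCNCs.
\end{itemize}

\appendix

\section{A reflection for case $B_1$}
\label{app:R}

Let $D=\diag(m_1,m_2,m_3)$ with $0<m_1<m_2<m_3$. Let $n$ be a real unit vector with positive components and $n_1m_1<n_2m_2$. We construct a symmetric unitary $R$ with $RDn=Dn$ and $T_{12}=0$.

Consider the real unit vector
\be
p=\Big(p_1,\ \kappa n_2,\ \kappa n_3\frac{m_2}{m_3}\Big),\qquad p_1=\sqrt{1-p_2^2-p_3^2},\qquad 0\le\kappa\le\frac{n_2}{1-n_1^2}.
\ee
On this interval $p_2^2+p_3^2\le n_2^2/(1-n_1^2)<1$, so $p_1>0$. The condition $Dn\cdot p=Dn\cdot e_2$ reads
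\be
(1-n_1^2)\,\kappa\,m_2+n_1m_1p_1=n_2m_2.
\ee
The left side is smaller than the right side at $\kappa=0$ and larger at the upper endpoint, so a root exists. For this root, set
\be
R=1-\frac{(e_2-p)(e_2-p)^T}{1-p_2}.
\ee
This real reflection exchanges $e_2$ and $p$. It fixes $Dn$, which is orthogonal to $e_2-p$. Its elements are $R_{2j}=p_j$ and
\be
R_{11}=-p_2+\frac{p_3^2}{1-p_2},\qquad R_{13}=-\frac{p_1p_3}{1-p_2},\qquad R_{33}=1-\frac{p_3^2}{1-p_2}.
\ee
Column $j$ of $e^{-i\alpha}T$ is $n\times DRe_j$. In particular,
\begin{align}
e^{-i\alpha}T_{12}&=n_2m_3p_3-n_3m_2p_2=0,\\
e^{-i\alpha}T_{21}&=n_3\left[\frac{\kappa\,n_1m_2\,p_1}{1-p_2}-m_1\Big(p_2-\frac{p_3^2}{1-p_2}\Big)\right].
\end{align}
For the up sector of Section~\ref{sec:B1B1}, $\kappa=0.04164$, $p_2=1.73\times10^{-3}$ and $p_3=3.1\times10^{-4}$, which gives \eqref{Tcu}.

In all our applications $n_1^2+n_2^2<2\times10^{-3}$. Then $\kappa\simeq n_2-n_1m_1/m_2$, and
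\be
\sqrt{R_{13}^2+R_{23}^2}<1.5\,\kappa\,\frac{m_2}{m_3}.
\label{R13}
\ee
For the values of $n$ used in Section~\ref{sec:loops}, the remaining off-diagonal entries in the down sector are, to better than 1\%,
\be
e^{-i\alpha}\,(T_{13},\,T_{31},\,T_{23},\,T_{32})\simeq(n_2m_3,\ n_1m_2,\ -n_1m_3,\ -n_2m_1).
\label{Tapprox}
\ee

\section{Numerical inputs}
\label{app:inputs}

For ease of comparison we take the quark parameters of Ref.~\cite{miracle}:
\be
(m_d,m_s,m_b)=(0.0047,\,0.096,\,4.18)\GeV,\qquad (m_u,m_c,m_t)=(0.0022,\,1.28,\,173.1)\GeV,
\ee
together with $s_{12}=0.22496$, $s_{23}=0.04165$, $s_{13}=0.003617$ and $\sin\delta=0.949$. With $\cos\delta>0$, these give $|V_{td}|=0.0089$ and $|V_{ts}|=0.0408$. The meson parameters, in GeV, are
\begin{center}
\begin{tabular}{|l|cccc|}
\hline
 & $K$ & $B_d$ & $B_s$ & $D$\\ \hline
$m_X$ & 0.498 & 5.279 & 5.366 & 1.865\\
$F_X$ & 0.156 & 0.188 & 0.225 & 0.212\\
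$\Delta m^{\rm exp}$ & $3.5\times10^{-15}$ & $3.37\times10^{-13}$ & $1.17\times10^{-11}$ & $6.5\times10^{-15}$\\ \hline
\end{tabular}
\end{center}

Suppose that one charged scalar couples $t_R$ to the two external flavors with product $\xi\,m_t^2V_{ti}^*V_{tj}$. The top--top box is then proportional to~\cite{Deschamps}
\be
S_{WW}+\xi S_{WH}+\xi^2S_{HH},
\label{box}
\ee
where, with $x=m_t^2/m_W^2$, $y=m_t^2/m_{H^+}^2$ and $z=x/y$,
\begin{align}
S_{WW}&=1+\frac9{1-x}-\frac6{(1-x)^2}-\frac{6x^2\ln x}{(1-x)^3},\qquad
S_{HH}=y\left[\frac{1+y}{(1-y)^2}+\frac{2y\ln y}{(1-y)^3}\right],\nonumber\\
S_{WH}&=y\left[\frac{(2z-8)\ln y}{(1-z)(1-y)^2}+\frac{6z\ln x}{(1-z)(1-x)^2}-\frac{8-2x}{(1-x)(1-y)}\right].
\end{align}
For the running mass $m_t=163\GeV$ and $m_{H^+}=300\GeV$, one finds $S_{WW}=2.25$, $S_{WH}=0.81$ and $S_{HH}=0.16$. Setting $\xi=-1/2$ gives the 16\% reduction quoted in Section~\ref{sec:loops}.

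\end{document}
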